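# Perturbative $f(R)$-gravitation in FLRW cosmology to all orders: divergence and exact Borel sum

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theory $f(R)=R-2\Lambda+\lambda h(R)$ is studied to all orders in $\lambda$ in an FLRW Universe with dust, radiation and arbitrary spatial curvature. If $h$ is analytic and $h''(4\Lambda)>0$, the series for the Hubble parameter is Borel summable at late times. Its sum is an exact solution, the only one that reaches de Sitter space without scalaron oscillations. For polynomials $h$ with nonnegative coefficients, in a flat or open Universe, summability holds at every time after the Big Bang. The resummation is necessary: in the presence of dust the series diverges factorially for every non-affine rational $h$, and for the Hu–Sawicki models. For $h=R^2$ with flat dust, all coefficients are bounded from both sides, and the best accuracy of truncation is of exponential order $e^{-Mt}$, where $M$ is the scalaron mass and $t$ the age of the Universe. The effective cosmological constant thereby acquires an exact meaning.

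## 1 Introduction

General relativity (GR) with a cosmological constant describes the cosmic expansion well, so a viable modification must stay close to it. Among the simplest modifications is the $f(R)$ theory [2], with
$$f(R)=R-2\Lambda+\lambda h(R),\qquad \Lambda>0. \tag{1}$$
Its field equations are of fourth order and contain an extra scalar mode, the scalaron. Since $\lambda$ multiplies the highest derivatives, the expansion around GR is singular.

Pham Van Ky, Nguyen Thi Hong Van and Nguyen Anh Ky [1] found the Hubble parameter of a flat Universe to first order in $\lambda$, for general $h$, and expressed it through an effective cosmological constant. Their method is a form of order reduction [3,4]. Basilakos, Nesseris and Perivolaropoulos [5] observed that the expansion can be carried to any order. They tested its first terms numerically for the Hu–Sawicki and Starobinsky models [6,7], and these truncations are used in fits to data [5,8]. Iterated order reduction and derivative expansions for inflation are studied in [9,10]. LeFloch and Ma [11] proved the limit to GR near Minkowski space without symmetry. To our knowledge, it has not been decided whether the cosmological series converges, which exact solution it represents, or how accurate it can be.

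Divergent effective expansions have been resummed for radiation reaction [12] and in de Sitter field theory [13]. There is also a general theory of Borel summation for nonlinear differential systems [14–16], from which we take the convolution method of Sect. 2.3. After the reduction of Sect. 2.2, summability alone would follow from Nikolaev's theorem [16]. We give a direct proof because we need the precise domain of the Borel transform.

Our results are the following.

- For general $h$, the Borel sum exists at late times and is the unique scalaron-free solution. Truncation approximates it with exponentially small error (Theorem 1).
- For a large class of $h$, this holds at all times after the Big Bang (Theorem 2).
- For $h=R^2$, the error exponent of Theorem 1 is sharp (Theorem 3).
- For rational $h$, the series converges only in the trivial cases (Theorem 4).

The conventions are these:

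- $c=1$ and $k=8\pi G$. The spatial curvature is $K/a^2$, and $R=6(\dot H+2H^2+K/a^2)$.
- $s=1/a$ and $D=s\,d/ds$, so that $d/dt=-HD$.
- The matter is dust and radiation: $k\rho=\varrho_m s^3+\varrho_r s^4$, with constants $\varrho_m,\varrho_r\ge0$.
- $[\lambda^n]X$ is the coefficient of $\lambda^n$ in $X$.

Section 2 constructs the general solution and Sect. 3 treats specific models. Section 4 gives numerical estimates, Sect. 5 concerns the effective cosmological constant, and Sect. 6 concludes.

## 2 All-order solution of the $f(R)$-theory in FLRW cosmology

In this section $h$ may also depend on $\lambda$. We assume that $h(R,\lambda)$ is holomorphic for $R$ in a complex domain $\mathcal D\ni4\Lambda$ and small $\lambda$, and real for real arguments near $(4\Lambda,0)$. Primes denote $\partial/\partial R$. We take $\lambda>0$ and $h''(4\Lambda,0)>0$, so that the scalaron is not a tachyon.

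### 2.1 The recursion

Put
$$y=3H^2,\qquad Y=y+3Ks^2,\qquad \varphi=h'(R,\lambda).$$
Then $R=(4-D)Y$. The GR values are
$$Y_0=\Lambda+k\rho,\qquad y_0=Y_0-3Ks^2,\qquad R_0=4\Lambda+\varrho_ms^3 .$$
The Friedmann equation of the theory [2], $f'Y=k\rho+\frac12(Rf'-f)-3H\dot f'$, becomes
$$Y=Y_0+\lambda\left[\varphi\left(\tfrac12R-Y\right)-\tfrac12h+yD\varphi\right]. \tag{2}$$
Where $H\ne0$, this equation and matter conservation imply the remaining field equations. Applying $4-D$ gives the trace equation
$$R=R_0+\lambda\left[\varphi R-2h-yD^2\varphi-\left(\tfrac12Dy-3y\right)D\varphi\right]. \tag{3}$$

Equation (2) has a unique formal solution $Y=\sum\lambda^nY_n$, given by
$$Y_{n+1}=[\lambda^n]\left\{\varphi\left(\tfrac12R-Y\right)-\tfrac12h+yD\varphi\right\},\qquad R_n=(4-D)Y_n . \tag{4}$$
The right side involves only $Y_0,\dots,Y_n$. For $K=0$, $Y_1$ is the first-order result of [1].

### 2.2 Reduction to a fast oscillator

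Let $\mathcal R(\varphi,\lambda)$ be the local inverse of $h'$, and set $v=D\varphi$ and $U=\varphi\mathcal R-h(\mathcal R,\lambda)$. Then $\partial_\varphi U=\mathcal R$. With $\mathcal R$ in place of $R$, Eq. (2) is solved by
$$y=\frac{y_0+\lambda(U/2-3Ks^2\varphi)}{1+\lambda\varphi-\lambda v}. \tag{5}$$
It remains to impose $\Delta:=(4-D)Y-\mathcal R=0$. Apply $4-D$ to $(1+\lambda\varphi)Y=Y_0+\lambda U/2+\lambda yv$ and use $(4-D)y=\mathcal R+\Delta-6Ks^2$. This gives
$$(1+\lambda\varphi-\lambda v)\Delta=R_0-\mathcal R+\lambda\left[\varphi\mathcal R-2h+\left(y-3Ks^2+\tfrac12\mathcal R\right)v-yDv\right].$$
Hence, for $1+\lambda\varphi-\lambda v\neq0$, Eq. (2) is equivalent to (5) together with
$$D\varphi=v,\qquad \lambda yDv=R_0-\mathcal R+\lambda\left[\varphi\mathcal R-2h+\left(y-3Ks^2+\tfrac12\mathcal R\right)v\right]. \tag{6}$$

Next we introduce a time variable $\tau$ adapted to the scalaron:
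$$Q^2=y_0\,h''(R_0,0),\quad \kappa=Q(0)>0,\quad z=e^{-\kappa\tau}=C_0\,s\exp\int_0^s\left(\frac{\kappa}{Q}-1\right)\frac{ds}{s}. \tag{7}$$
Thus $\partial_\tau=-QD$. Along the GR solution $d\tau/\sqrt\lambda=M\,dt$, where $M=(3\lambda h'')^{-1/2}$ is the leading-order scalaron mass.

Let $s=S(z)$ be the inverse function near $0$. Call $C_0>0$ *admissible* if $S$ extends holomorphically to $|z|<1$, with $R_0(S)\in\mathcal D$ and $Q^2(S)\neq0$ there. Every large $C_0$ is admissible. Fix one, and fix $\delta>0$.

Put
$$\mu=\sqrt\lambda,\qquad \varphi_0=h'(R_0,0),\qquad \varphi=\varphi_0+\mu\psi,\qquad v=D\varphi_0+\chi .$$
We have $y=y_0+O(\mu^2)$ and $\mathcal R=R_0+\mu\psi/h''+O(\mu^2)$. So (6) reads
$$\mu D\psi=\chi,\qquad \mu D\chi=-\psi/Q^2+O(\mu),$$
with a holomorphic remainder. For $w_\pm=\psi\pm iQ\chi$ this is
$$\partial_\tau w_\pm\mp\frac i\mu w_\pm=\pm i\,\mathcal G(z,w_+,w_-,\mu). \tag{8}$$
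By compactness there is $c>0$ such that $\mathcal G$ and $Y$ are holomorphic and bounded for $|z|\le e^{-\kappa\delta}$ and $|w_\pm|,|\mu|\le c$.

### 2.3 Solution in the Borel plane

Consider holomorphic functions on
$$\mathcal U=\{(z,\xi):|z|e^{\kappa|\mathrm{Im}\,\xi|}<e^{-\kappa\delta}\},$$
that is, on $|\mathrm{Im}\,\xi|<\mathrm{Re}\,\tau-\delta$. Use the norm
$$\|u\|=\frac8b\,\sup_{\mathcal U}\,(1+b|\xi|)^2e^{-b|\xi|}|u|,\qquad b>0 .$$
Let $*$ be convolution in $\xi$ along the segment $[0,\xi]$. Since
$$\int_0^r\frac{d\eta}{(1+\eta)^2(1+r-\eta)^2}\le\frac8{(1+r)^2},$$
we have $\|u*u'\|\le\|u\|\|u'\|$. The constant function $\mathbf 1$ has $\|\mathbf 1\|\le12/b$.

Adjoin the bounded holomorphic functions $g(z)$ on $|z|<e^{-\kappa\delta}$, acting by multiplication. The pairs $(g,u)$, with norm $\sup|g|+\|u\|$, form a Banach algebra. For $0<\mu\le1/(2b)$, the Laplace map
$$(g,u)\mapsto g+\int_0^\infty e^{-\xi/\mu}u\,d\xi$$
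is a continuous homomorphism that sends $\mathbf 1$ to $\mu$.

Take $b\ge24/c$ and $\|\hat w_\pm\|\le c/2$. Substituting $(\hat w_+,\hat w_-,\mathbf 1)$ in the Taylor series of $\mathcal G$ gives an element $(g,u)$ of the algebra. It is bounded and Lipschitz in $\hat w_\pm$, with constants independent of $b$. Consider the equation
$$\hat w_\pm(z,\xi)=-g(ze^{\pm i\kappa\xi})-\int_0^\xi u\big(ze^{\pm i\kappa(\xi-\eta)},\eta\big)\,d\eta . \tag{9}$$
All arguments lie in the required domains, because $|\mathrm{Im}(\xi-\eta)|+|\mathrm{Im}\,\eta|=|\mathrm{Im}\,\xi|$ on the segment. By the convolution estimate, the right side has norm at most $(12/b)(\sup|g|+\|u\|)$. For large $b$ it is therefore a contraction of the ball, and (9) has a solution.

This solution satisfies $(\partial_\xi\pm i\partial_\tau)\hat w_\pm=-u$ and $\hat w_\pm|_{\xi=0}=-g$. Its Laplace transform thus obeys $w_\pm/\mu\pm i\partial_\tau w_\pm=-\mathcal G$, which is (8). Substitution in (5) yields an exact solution of (2) of the form
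$$Y=Y_0+\int_0^\infty e^{-\xi/\sqrt\lambda}B(z,\xi)\,d\xi,\qquad |B|\le Ce^{b|\xi|}\ \text{ on }\mathcal U. \tag{10}$$

Integration by parts expands (10) in powers of $\mu$, locally uniformly in $z$. The expansion can be differentiated termwise, so it solves (2) formally. The formal solution is unique also among series in $\mu$. Hence
$$B=\sum_{n\ge1}Y_n\frac{\xi^{2n-1}}{(2n-1)!} \tag{11}$$
near $\xi=0$, and (10) is the Borel sum [17] of the series (4). In particular, it is real for real $z$.

After $2N-1$ integrations by parts, the remainder is $\mu^{2N-1}\int_0^\infty e^{-\xi/\mu}\partial_\xi^{2N-1}B\,d\xi$. Apply Cauchy's estimate on discs of radius $\ell$. For all $N\ge1$ and all $\tau\ge\ell+2\delta$,
$$\Big|Y-\sum_{n<N}\lambda^nY_n\Big|\le C_{\ell,\delta}\,(2N-1)!\,\Big(\frac{\lambda}{\ell^2}\Big)^N . \tag{12}$$
For $2N=\ell/\sqrt\lambda+O(1)$, Stirling's formula makes this $O(e^{-\ell/\sqrt\lambda})$.

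### 2.4 Identification of the solution

The solution is holomorphic at $s=0$. Its value there is a de Sitter equilibrium of (6), with $v=0$ and $R=R_{dS}=4y$. The linearization at this point is
$$D^2X-3DX+\Omega^2X=0,\qquad \Omega^2=\frac{f'/f''-R_{dS}}{y}.$$
For small $\lambda$ the exponents are $\frac32\pm i\sqrt{\Omega^2-9/4}$. These are the scalaron oscillations, which decay as $a^{-3/2}$.

No integer is an exponent, so the equilibrium value determines the whole Taylor series in $s$. As (6) contains no term linear in $s$, our solution approaches the equilibrium as $O(s^2)$.

Suppose another solution approaches it as $o(s^{3/2})$. The difference $X$ of the two vectors $(\varphi,v)$ obeys $DX=(A+O(s^{3/2}))X$, where $A$ is diagonalizable with the above exponents as eigenvalues. By Gronwall's inequality, $s^{-3/2}|X|$ stays away from zero unless $X\equiv0$. So the two solutions coincide.

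Finally, continue the solution to earlier times, over a compact real interval on which $y_0>0$ and $h''(R_0,0)>0$. Equation (8) holds there too. Its formal solution, truncated at order $\mu^J$, leaves a residual $O(\mu^J)$. The terms $\mp iw_\pm/\mu$ do not affect $|w_\pm|$, so Gronwall's inequality, with a constant independent of $\mu$, bounds the error by $O(\mu^J)$. We have proved the following.

**Theorem 1.** *For any admissible $C_0$ and any $\delta>0$ there is $\lambda_0>0$ such that, for $0<\lambda\le\lambda_0$:*

1. *The Borel transform (11) is holomorphic in $|\mathrm{Im}\,\xi|<\tau$, and (10) solves the field equations exactly for $\tau>\delta$.*
2. *The truncations obey (12), uniformly up to the infinite future.*
3. *The Borel sum is holomorphic in $|z|<e^{-\kappa\delta}$. It is the only solution for which $R-R_{dS}$ and $DR$ are $o(a^{-3/2})$.*

*As $\lambda\to0$, this solution extends over any compact real interval adjoining $\tau>\delta$ on which $y_0>0$ and $h''>0$, and (4) remains its asymptotic series there.*

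### 2.5 Summability back to the Big Bang

Now let $h$ be entire and independent of $\lambda$, and let $h''(4\Lambda+x)$ have nonnegative Taylor coefficients in $x$. Let $K\le0$ and $\varrho_m>0$. Then $Q^2(s)$ is entire with nonnegative coefficients, and $\int^\infty ds/(sQ)$ converges. Choose $C_0$ so that $z\to1$, that is $\tau\to0$, as $s\to\infty$. We show that this $C_0$ is admissible.

From (7),
$$(\kappa zS')^2=S^2Q^2(S),\qquad (\kappa z\partial_z)^2S=\tfrac12\frac{d(s^2Q^2)}{ds}\Big|_{s=S}=\kappa^2S+N(S), \tag{13}$$
where $N(s)=O(s^2)$ has nonnegative coefficients. The Taylor coefficients of $S$ satisfy $S_1>0$ and $\kappa^2(n^2-1)S_n=[z^n]N(S)$, so they are nonnegative. By Pringsheim's theorem, a finite radius of convergence of such a series is itself a singular point. Since $S$ is analytic along $0\le z<1$, it is holomorphic in $|z|<1$.

Suppose $Q^2(S(z_0))=0$ with $0<|z_0|<1$. Then $S'(z_0)=0$. The function $S(z_0^2/z)$ solves the second equation of (13) with the same data at $z_0$, so it equals $S(z)$ on $|z_0|^2<|z|<1$. This extends $S$ holomorphically to the Riemann sphere, which is impossible for a nonconstant function.

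**Theorem 2.** *Under these assumptions Theorem 1 holds with $\tau=0$ at the Big Bang. In particular, for every polynomial $h$ of degree at least two with nonnegative coefficients, the series is Borel summable at every density.*

## 3 Applications to specific models

### 3.1 Model I: $f(R)=R-2\Lambda+\lambda R^2$

Take flat dust and write $x=k\rho$. Here $M=1/\sqrt{6\lambda}$ and $\tau=t/\sqrt6$, where $t$ is the age of the GR Universe at that density:
$$x=\Lambda/\sinh^2\big(\tfrac12\sqrt{3\Lambda}\,t\big). \tag{14}$$
Equation (2) reduces to
$$y=\Lambda+x+\tfrac92\lambda x^2\,(y_x^2-4yy_{xx}).$$
Put $\sigma=-9\lambda/2$ and $y=\Lambda+x-\sum_{j\ge2}W_j(\sigma)x^j$. Then $W_2=\sigma/(1-8\sigma\Lambda)$, and for $j\ge3$
$$(1-\sigma\Lambda\omega_j)W_j=\sigma\Big[u_{j-1}W_{j-1}-\sum_{\substack{i+l=j\\ i,l\ge2}}\beta_{il}W_iW_l\Big], \tag{15}$$
where
$$\omega_j=4j(j-1),\qquad u_j=2j(2j-3),\qquad \beta_{il}=2j^2-2j-5il>0 .$$
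Without the quadratic sum, the solution would be
$$E_j=\frac{P_j\,\sigma^{j-1}}{\prod_{m=2}^j(1-\sigma\Lambda\omega_m)},\qquad P_j=u_2\cdots u_{j-1},\quad P_2=1 .$$

**The nonlinear terms.** Let $\preceq$ denote coefficientwise comparison of power series. Since $\omega_m$ increases, $E_iE_l\preceq(P_iP_l/P_{j-1})E_{j-1}$ for $i+l=j$. Induction in (15) therefore gives
$$\Big(1-\sum_{m=4}^j\theta_m\Big)E_j\preceq W_j\preceq E_j,\qquad \theta_j=\sum_{i+l=j}\beta_{il}\frac{P_iP_l}{P_j},$$
provided $\sum\theta_m<1$.

Directly, $\theta_4=1/18$ and $\theta_5=1/36$. For $j\ge6$ we have $\beta_{il}\le2j^2-12j+20\le u_{j-2}/2$. As $P_j$ is log-convex,
$$\sum_{i+l=j}P_iP_l\le2P_{j-2}+4(j-5)P_{j-3}\le\tfrac73P_{j-2}.$$
Hence $\theta_j\le7/(6u_{j-1})$ for all $j\ge4$. Using $u_m\ge(2m-1)(2m-3)$, we get $\sum\theta_j\le7/36<1/5$.

Write $Y_n=(-1)^{n-1}(9/2)^nd_n(x)$, and define the operator $L$ by $Lx^j=\omega_j\Lambda x^j+u_jx^{j+1}$. Then $[\sigma^n]\sum E_jx^j=L^{n-1}x^2$, and we have shown that
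$$\tfrac45L^{n-1}x^2\preceq d_n\preceq L^{n-1}x^2 .$$

**Comparison with time derivatives.** Along (14), the operator $T=\frac43\partial_t^2$ acts by
$$Tx^q=4q^2\Lambda x^q+2q(2q+1)x^{q+1}.$$
For $q=j-\frac12$, both coefficients exceed those of $Lx^j$. So $L^{n-1}x^2\preceq x^{1/2}T^{n-1}x^{3/2}$.

For $q=j-1$, the first coefficient is smaller than that of $Lx^j$. Each step that raises the power of $x$ occurs exactly once on the way from $x^2$ to $x^j$, and
$$\prod_{m=2}^{j-1}\frac{u_m}{2(m-1)(2m-1)}=\frac{j-1}{2j-3}\ge\frac12 .$$
So $L^{n-1}x^2\succeq\frac12xT^{n-1}x$. Together these give, for all $n\ge1$ and $x>0$,
$$\tfrac3{10}\,x\,\partial_t^{2n-2}x\ \le\ (-1)^{n-1}M^{2n}\lambda^nY_n\ \le\ \tfrac34\,x^{1/2}\,\partial_t^{2n-2}x^{3/2}. \tag{16}$$

The functions $x(t)$ and $x^{3/2}(t)$ are meromorphic. Their pole nearest to any $t>0$ is at $0$, where $x\simeq4/(3t^2)$. As $n\to\infty$, therefore,
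$$\Big(\frac25+o(1)\Big)\,x\,\frac{(2n-1)!}{(Mt)^{2n}}\le|\lambda^nY_n|\le(1+o(1))\,\frac{\sqrt{x/3}}{t}\,\frac{(2n)!}{(Mt)^{2n}} . \tag{17}$$
The left side of (16) is positive for every $n$, and $m!/A^m\ge e^{-A}$ for $A>0$. So every term of the series satisfies $|\lambda^nY_n|\ge c(x)e^{-Mt}/(Mt)$ with $c(x)>0$. Combining this with Theorems 1 and 2, we obtain the following.

**Theorem 3.** *For Model I with flat dust, the series alternates and diverges at every positive density, with the growth (17). Its Borel transform has radius of convergence exactly $t/\sqrt6$. For each $\eta>0$, a suitable truncation differs from the Borel sum by $O(e^{-(1-\eta)Mt})$ as $\lambda\to0$. Of any two consecutive truncations, at least one errs by $c(x)e^{-Mt}/(2Mt)$ or more.*

### 3.2 Polynomial models

We first give a divergence test. Its use of polynomial inequalities follows an idea familiar from small-divisor problems [18].

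Let $h$ be rational. By induction in (4), $Y_n$ is rational in $s$. Its poles lie at $\infty$ and at the poles of $h(R_0(s))$, and have order $O(n)$. Suppose that at one of these points $Y_n$ has a Laurent coefficient, of index $O(n)$, with modulus at least $c^n(n!)^2$ for all large $n$. Then
$$\limsup_{n\to\infty}\,n^{-2}|Y_n(s)|^{1/n}>0\quad\text{for almost every }s>0. \tag{18}$$

Otherwise, by Egorov's theorem, $n^{-2}|Y_n|^{1/n}\to0$ uniformly on a compact set $E$ of positive length that avoids the poles. The Bernstein–Walsh inequality [19] states that, for each compact $\Gamma\subset\mathbb C$, there is $C$ with $\max_\Gamma|P|\le C^{\deg P}\max_E|P|$ for all polynomials $P$. Clear denominators and take for $\Gamma$ a contour around the point. Cauchy's formula then contradicts the assumed lower bound.

Now let $\varrho_m>0$ and let $h$ be a polynomial of degree $p+1\ge2$. Absorb its leading coefficient in $\lambda$, and rescale $s$ so that $\varrho_m=1$. We apply the test at $s=\infty$. Let $r_n$ be the coefficient of $(-1)^nR_n$ at the top degree specified below, so $r_0=1$. Put
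$$F_n=[u^n]\Big(\sum r_mu^m\Big)^p .$$
The top coefficients of $Y_n$ and $R_n$ differ by a nonzero factor $O(n)$, so it suffices to bound $r_n$ from below.

**With radiation.** By (4), $\deg Y_n\le3+n(3p+1)$ for $n\ge1$. At top degree, only the term $\varrho_rs^4$ of $y$ contributes to (3), and
$$r_{n+1}=(p+1)\varrho_r\,\nu_n(\nu_n-1)F_n,\qquad \nu_n=3p+n(3p+1).$$
All terms are positive and $F_n\ge r_n$. Hence $r_n\ge c^n(n!)^2$.

**Without radiation.** Now $\deg Y_n\le3(1+np)$, and the top coefficient of $(-1)^nY_n$ is $r_n/(1-3np)$. Set
$$\nu_n=(n+1)p,\qquad A_n=9(p+1)\nu_n(\nu_n-\tfrac12).$$
Equation (3) gives
$$r_{n+1}=A_nF_n-A_n\sum_{i=1}^n\gamma_{ni}\,r_iF_{n-i}-(p-1)\sum_{i=0}^nr_iF_{n-i}, \tag{19}$$
where
$$0<\gamma_{ni}=\frac{\nu_{n-i}\,(\nu_{n-i}-\frac12+\frac{ip}2)}{(3ip-1)\,\nu_n(\nu_n-\frac12)}\le\frac{n-i+1}{(n+1)\,i\,(3p-1)} .$$
We prove by induction that
$$r_m>0,\qquad \frac34\le\frac{F_m}{pA_{m-1}F_{m-1}}\le\frac32\qquad(m\ge1). \tag{20}$$

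Assume this for $m\le n$. Since $A_m/(m+1)^2$ increases, for $i\le j$ and $i+j\le n$ we have
$$\frac{F_iF_j}{F_{i+j}}\le2^i\binom{i+j}{i}^{-2}\le\binom{i+j}{i}^{-1}. \tag{21}$$
Also $pr_i\le F_i$ for $1\le i\le n$. We use $i\binom ni\ge n$ and $\sum_{i=1}^n\binom ni^{-1}\le2$. The two subtracted terms of (19), divided by $A_nF_n$, then total at most
$$\frac1{2p(3p-1)}+\frac{(p-1)(1+2/p)}{A_0}.$$
This equals $\frac14$ for $p=1$, and is at most $\frac1{20}+\frac1{27}$ for $p\ge2$. So $r_{n+1}\ge\frac34A_nF_n$. As $F_{n+1}\ge pr_{n+1}$, the lower bound in (20) follows.

For the upper bound, differentiating the definition of $F$ gives
$$(n+1)F_{n+1}=\sum_{i=1}^{n+1}\big(ip-(n+1-i)\big)r_iF_{n+1-i}\le\sum_{i=1}^{n+1}ip\,r_iF_{n+1-i}.$$
Insert $r_i\le A_{i-1}F_{i-1}$, which follows from (19), and use (21):
$$\frac{F_{n+1}}{pA_nF_n}\le\sum_{m=0}^n\Big(\frac{m+1}{n+1}\Big)^3\binom nm^{-1}\le1+\frac18+\frac14 .$$
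The three numbers bound the term $m=n$, the term $m=0$ (when $n\ge1$) and the remaining terms. This closes the induction. Since $A_m\ge9(m+1)^2$, we get $r_n\ge(n!)^2$, and (18) holds.

### 3.3 Models with a pole

Let $\varrho_m>0$, and let the rational function $h$ have a pole $h\simeq c_1(R-R_*)^{-q}$ at a real or complex $R_*\ne4\Lambda$. Choose $s_*$ with $R_0(s_*)=R_*$, and use $\zeta=R_0-R_*$ as local coordinate. Then
$$D=(c_2+3\zeta)\partial_\zeta,\qquad c_2=3(R_*-4\Lambda)\neq0 .$$
We can arrange $y_0\simeq c_3\zeta^e$ with $c_3\ne0$ and $e\in\{0,1\}$. Indeed, if $K$ or $\varrho_r$ is nonzero, $y_0$ cannot vanish at all three choices of $s_*$. If both vanish, $y_0=\zeta+R_*-3\Lambda$.

Put $g=q+4-e$. Induction in (4) gives, for $n\ge1$,
$$Y_n=O(\zeta^{2-ng}),\qquad R_n=O(\zeta^{1-ng}),\qquad [\lambda^n]\varphi=O(\zeta^{-q-1-ng}).$$
Hence only $y_0D^2\varphi+\frac12Dy_0\,D\varphi$ contributes to the most singular part of (3). Write the most singular part of $R-R_*$ as
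$$\zeta(1-r),\qquad r=\sum_{n\ge1}r_nu^n,\qquad u=-qc_1c_2^2c_3\,\lambda\zeta^{-g}.$$
Then (3) gives
$$r_{n+1}=\nu_n\big(\nu_n+1-\tfrac e2\big)\,[u^n](1-r)^{-q-1},\qquad \nu_n=q+1+ng .$$
All terms are positive, $r_1\ge1$, and $r_{n+1}\ge(n+1)^2r_n$. The leading Laurent coefficient of $Y_n$ is therefore at least $c^n(n!)^2$ in modulus, and (18) holds.

The Hu–Sawicki model with integer index $q\ge1$ and deviation parameter $b$ [5,6] has the form (1), with
$$\lambda=b^q,\qquad h=\frac{2\Lambda^{q+1}}{R^q+\lambda\Lambda^q}.$$
The case $q=2$ is also Starobinsky's model [7] of index one. Each extra power of $\lambda$ in $h$ raises the pole order at $R=0$ by only $q<g$. So the test and the most singular terms above are unchanged.

It remains to consider the trivial cases. If $h$ is affine, (2) is linear and algebraic in $Y$, and the solution is rational in $\lambda$. If $\varrho_m=0$, the ansatz $Y=A_1(\lambda)+A_2(\lambda)s^4$ makes $R$ constant, and the implicit function theorem gives analytic $A_1,A_2$. We have reached a complete classification.

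**Theorem 4.** *Let $h(R)$ be rational and regular at $4\Lambda$, and let $K$ and $\varrho_r$ be arbitrary. If $h$ is affine or there is no dust, the series converges for small $\lambda$. In every other case (18) holds, so the radius of convergence in $\lambda$ is zero for almost every scale factor. The same divergence holds for the Hu–Sawicki models with dust.*

Thus the expansions of [5] for these models diverge. They nevertheless satisfy the hypotheses of Theorem 1, which identifies the exact solution that they approximate.

### 3.4 Models II and III

Model III of [1] has $\lambda h=\alpha R^2+\gamma/R$, with $\alpha$ and $\gamma$ proportional to $\lambda$. With dust, its series diverges unless $\alpha=\gamma=0$. It is Borel summable at late times when $64\alpha\Lambda^3+\gamma>0$.

Model II is $f=\eta R^{1+\varepsilon}-2\Lambda$. Writing $\eta=R_c^{-\varepsilon}$ and $\lambda=\varepsilon$ gives $h=R\,[(R/R_c)^\lambda-1]/\lambda$, with $h''(R,0)=1/R$. Theorem 1 therefore applies. Theorem 4 does not cover this model, since $h$ is not rational.

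## 4 Numerical discussions

The following numbers are direct evaluations of the formulas for Model I with flat dust. From (15),
$$Y_1=\tfrac92x^2,\qquad Y_2=-81x^2(2\Lambda+x).$$
The ratio of the second-order term to the first therefore has modulus $18\lambda(2\Lambda+x)$.

The estimates in [1] use the limiting value $\lambda=1/(8\Lambda)$. There this ratio exceeds $4.5$ at every density, so the first-order formula is not a controlled approximation. By (17), the relevant perturbation condition is $Mt\gg1$, that is, $\lambda\ll t^2/6$.

For a present density $x/\Lambda=3/7$, Eq. (14) gives $t\simeq1.40/\sqrt\Lambda$. The value $\lambda=1/(8\Lambda)$ then gives only $Mt\simeq1.6$. For $\lambda=10^{-4}/\Lambda$ one has $Mt\simeq57$. The factor $(2n)!/(Mt)^{2n}$ is then smallest near $n=28$, and $e^{-Mt}\sim10^{-25}$.

## 5 Effective cosmological constant

Theorem 1 gives the effective cosmological constant of [1] an exact definition:
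$$\Lambda_{eff}=\Lambda+\int_0^\infty e^{-\xi/\sqrt\lambda}B(z,\xi)\,d\xi .$$
On the scalaron-free solution, the field equations are exactly
$$3H^2+\frac{3K}{a^2}=k\rho+\Lambda_{eff},\qquad 2\frac{\ddot a}{a}+H^2+\frac K{a^2}=-kP+\Lambda_{eff}-\frac13D\Lambda_{eff}.$$
The second equation follows by differentiating the first. Its last term is absent from the effective equations of [1], but matter conservation requires it.

Although the expansion of $\Lambda_{eff}$ in $\lambda$ diverges, its expansion in $1/a$ converges near $1/a=0$, by Theorem 1. For Model I with flat dust, the uniqueness of the Taylor series (Sect. 2.4) identifies it with the solution of (15):
$$\Lambda_{eff}=\Lambda+\frac{9\lambda\,(k\rho)^2}{2(1+36\lambda\Lambda)}-\frac{81\lambda^2(k\rho)^3}{(1+36\lambda\Lambda)(1+108\lambda\Lambda)}+\cdots$$
Its first order in $\lambda$ is the result $\Lambda+\frac92\lambda k^2\rho^2$ of [1]. One may re-expand it in $z^3$ through $k\rho=4\Lambda z^3/(1-z^3)^2$. By Theorem 2, the resulting series converges at any given density once $\lambda$ is small enough.

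## 6 Conclusions

The first-order solution of [1] is the beginning of a series that, in the presence of dust, diverges for every non-affine rational $h$. When the scalaron is not a tachyon, the series still determines an exact solution, for any spatial curvature and any mixture of dust and radiation. That solution is its Borel sum, and it is the unique one without scalaron oscillations. The truncation error is exponentially small in the accumulated scalaron phase, and for Model I this rate is optimal.

Some limits remain. The threshold $\lambda_0$ is not computed, and it depends on how close to the Big Bang one goes. Outside the class of Theorem 2, Borel summability is proved only at late times, with asymptotic validity to all orders earlier. A classification of convergence for non-rational $h$ is left open.
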